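\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\numberwithin{equation}{section}

\begin{document}

\title[Cosmetic twists]{Cosmetic twists and the limits of the knot complement and the cosmetic crossing conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $(3,5)$-torus knot is preserved by a non-nugatory full twist along an unknot. Thus the many-strand form of the cosmetic crossing conjecture is false. We also construct infinitely many hyperbolic links in $\RP^3$ with a non-nugatory cosmetic crossing, and deduce that the oriented knot complement conjecture fails for closed hyperbolic 3-orbifolds. The two conjectures in their original form are not settled here.
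\end{abstract}

\maketitle

\section{Introduction}

All 3-manifolds and 3-orbifolds in this paper are oriented, and $\cong$ stands for an orientation-preserving homeomorphism. Two knots in $Y$ are \emph{equivalent} if such a homeomorphism of $Y$ carries one to the other. A knot is \emph{determined by its complement} if it is equivalent to every knot in $Y$ with the same oriented complement.

Gordon and Luecke \cite{gl} proved that a non-trivial surgery on a non-trivial knot in $S^3$ never gives $S^3$, so knots in $S^3$ are determined by their complements. The following two conjectures \cite[Problems 1.81 and 1.58]{ki} predict a similar rigidity in general.

\begin{conjecture}[Oriented knot complement conjecture]
\label{conj:complement}
In a closed 3-manifold, every knot whose exterior has incompressible boundary is determined by its complement.
\end{conjecture}

\begin{conjecture}[Cosmetic crossing conjecture]
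\label{conj:crossing}
If changing a crossing does not change the type of an oriented knot in $S^3$, then the crossing is nugatory.
\end{conjecture}

Gainullin \cite{ga} proved Conjecture \ref{conj:complement} for null-homologous knots in L-spaces. Kalfagianni \cite{ka} proved Conjecture \ref{conj:crossing} for fibered knots, and Lidman and Moore \cite{lm} proved it for knots whose double branched cover is an L-space, under a square-free condition on the homology. Ito \cite{ito} weakened the homological assumptions in both problems by means of the Casson-Walker invariant. Lee recently removed them in the following cases.

\begin{theorem}\cite{le}
Conjecture \ref{conj:complement} holds for elliptic 3-manifolds. Conjecture \ref{conj:crossing} holds for knots whose double branched cover is an L-space.
\end{theorem}

A crossing change is the simplest instance of twisting. Let $K$ be a knot in $S^3$ and let $x$ be an unknot disjoint from $K$. For $n\neq0$, the $\frac1n$-surgery on $x$ turns $K$ into another knot in $S^3$, by adding $|n|$ full twists to the strands that pass through a disk bounded by $x$. The \emph{winding number} of this twist is $|lk(K,x)|$. Its \emph{wrapping number} is the least number of points in which a disk bounded by $x$ meets $K$. The twist is \emph{cosmetic} if the new knot is equivalent to $K$.

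There are two evident kinds of cosmetic twists, which we call \emph{nugatory}.
\begin{enumerate}
\item[(a)] The wrapping number is at most one.
\item[(b)] The circle $x$ surrounds two strands next to a nugatory crossing, $n=\pm1$, and the twist changes that crossing.
\end{enumerate}
The problem of finding all cosmetic twists goes back to Mathieu \cite{ma} and to Kouno, Motegi and Shibuya \cite{kms}.

\begin{question}
\label{question}
Is every cosmetic twist of a knot in $S^3$ nugatory?
\end{question}

A positive answer would contain Conjecture \ref{conj:crossing}, which concerns single twists of wrapping number two. The following is known.

\begin{theorem}\cite{kms,ma}
Every cosmetic twist of the unknot is nugatory. For any knot $K$ and any $x$ of wrapping number at least two, only finitely many twists along $x$ are cosmetic.
\end{theorem}

Our main result answers Question \ref{question} in the negative. We know of no earlier example of a non-nugatory cosmetic twist of a knot in $S^3$.

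\begin{theorem}
\label{theorem:main}
The torus knot $T_{3,5}$ has a non-nugatory cosmetic twist. It is a single full twist, with winding number two and wrapping number at least four. Moreover, $T_{3,5}\#J$ has a non-nugatory cosmetic twist for every knot $J$.
\end{theorem}

The knot $T_{3,5}$ is fibered and its double branched cover is the Poincar\'e sphere. It therefore satisfies Conjecture \ref{conj:crossing} by each of \cite{ka}, \cite{lm} and \cite{le}, and none of these theorems extends to twists on more strands. The winding number in Theorem \ref{theorem:main} is the largest possible (Proposition \ref{proposition:winding}).

The example comes from a surgery formula for a two-component link, which we prove in Section \ref{section:formula}. The formula shows that a certain surgery exchanges the roles of the two singular fibers in the exterior of $T_{3,5}$.

We next keep the number of strands equal to two and change the ambient space. Links are unoriented and unordered in the following statement.

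\begin{theorem}
\label{theorem:link}
There are infinitely many hyperbolic links $L\subset\RP^3$ that are preserved, up to isotopy, by a crossing change between two different components. The crossing circle $x$ can be chosen so that $L\cup x$ is hyperbolic. In particular, the crossing is not nugatory.
\end{theorem}

As a consequence, Conjecture \ref{conj:complement} becomes false once cone angles are allowed.

\begin{theorem}
\label{theorem:orbifold}
There are infinitely many closed hyperbolic 3-orbifolds $O$, with underlying space $\RP^3$ and singular set a link, that contain inequivalent knots $x,x'$ in the non-singular part with $O\setminus x\cong O\setminus x'$. The common complement is a hyperbolic orbifold with exactly one cusp, and this cusp is a torus.
\end{theorem}

The earlier work closest to Theorem \ref{theorem:orbifold} is due to Ren \cite{re}. He constructs purely cosmetic surgeries on hyperbolic manifolds with several cusps, and discusses why his construction does not reach manifolds with one cusp. Symmetries were also used to produce orientation-reversing examples by Ichihara, Jong and Masai \cite{ij}.

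We stress that we neither prove nor disprove Conjectures \ref{conj:complement} and \ref{conj:crossing} themselves. Remark \ref{remark:limits} explains why our examples stop short of them.

\section{A surgery formula from a weighted tetrahedron}
\label{section:formula}

We use the standard description of links by weighted plane graphs; see \cite{gk}. Let $G$ be a plane graph in which each edge $e$ has a weight $c(e)\in\Q\cup\{\infty\}$. Draw the medial graph of $G$, and replace the vertex corresponding to $e$ by a ball $B_e$ containing the rational tangle with fraction $c(e)$. The weights $\pm1$ give the two crossings of the Tait correspondence, the weight $0$ deletes $e$, and the weight $\infty$ contracts $e$. Parallel edges correspond to the sum of tangles.

Let $\Sigma(G)$ be the double cover of $S^3$ branched over the resulting link. The ball $B_e$ lifts to a solid torus, whose core we call $K_e$. By the Montesinos trick \cite{mo}, varying $c(e)$ produces all Dehn fillings of the exterior of $K_e$. The slopes corresponding to the weights $\frac pq$ and $\frac{p'}{q'}$ have distance $|pq'-p'q|$.

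The following moves do not change the link. Here $m$ is an integer.
\begin{itemize}
\item[(P)] Replace two edges that bound a bigon, with weights $m$ and $c$, by one edge with weight $m+c$.
\item[(S)] Replace two edges that meet at a bivalent vertex, with weights $\frac1m$ and $c$, by one edge with weight $(m+\frac1c)^{-1}$.
\item[(D)] Replace $G$ by its dual, and every weight $c$ by $-\frac1c$.
\item[(Y)] Replace a trivalent vertex whose edges have weights $1,-1,c$ by a triangle. The sides opposite to these three edges get the weights $-1,1,-\frac1c$ respectively.
\end{itemize}
The moves (P) and (S) absorb $m$ half twists into a rational tangle. The move (D) reads the same diagram with the other checkerboard color. In (Y), one strand passes over, or under, both of the crossings with weights $1$ and $-1$, and we slide this strand across the third tangle.

Each move carries the knot $K_e$ of an edge with weight $c$ to the knot of the corresponding new edge. It induces a homeomorphism of their exteriors that does not depend on $c$, and the change of weight records the change of slope coordinates. The knots of the edges not involved in the move are unaffected.

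Let $M(\alpha,\beta,\gamma)$ be the manifold $\Sigma(G)$ for the graph with two vertices and three parallel edges of weights $\alpha,\beta,\gamma$. For finite weights it is Seifert fibered over $S^2$. The three knots $K_e$ are fibers, and their multiplicities are the denominators $q_\alpha,q_\beta,q_\gamma$ of the weights. We have
\begin{equation}
\label{eqn:order}
|H_1(M(\alpha,\beta,\gamma);\Z)|=q_\alpha q_\beta q_\gamma\,|\alpha+\beta+\gamma|,
\end{equation}
where the value $0$ means that the group is infinite. Permuting the weights, or moving an integer from one weight to another, does not change the oriented manifold or these three fibers.

Now let $G(t,s)$ be the 1-skeleton of a tetrahedron with vertices $a,b,c,d$ and with the following weights.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\text{edge}&ab&bc&ac&ad&bd&cd\\ \hline
\text{weight}&t&s&-1&\frac23&-\frac35&-\frac13
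\end{array}
\]
We write $\Sigma(t,s)=\Sigma(G(t,s))$, $x=K_{ab}$ and $K=K_{bc}$. Let $E(t)$ be the exterior of $K$ in $\Sigma(t,s)$. It does not depend on $s$.

\begin{theorem}[Surgery formula]
\label{theorem:formula}
Put $\sigma=1-\frac1s$.
\begin{enumerate}
\item[(i)] $\Sigma(0,s)\cong M\bigl(\frac23,-\frac35,\sigma\bigr)$.
\item[(ii)] $\Sigma(\infty,s)\cong M\bigl(\frac23,-\frac35,\frac{\sigma}{1-4\sigma}\bigr)$.
\item[(iii)] $E(1)$ is irreducible with incompressible boundary, and $H_1(\Sigma(1,1);\Z)$ has order two.
\end{enumerate}
In {\rm(i)} and {\rm(ii)} the homeomorphism sends $K$ to the knot of the third edge, and its restriction to the exterior of $K$ does not depend on $s$.
\end{theorem}

\begin{proof}
(i) Delete the edge $ab$. The vertex $a$ becomes bivalent, so (S) replaces $ac$ and $ad$ by an edge from $c$ to $d$ with weight
\[
\left(-1+\tfrac32\right)^{-1}=2 .
\]
By (P) this edge merges with $cd$ into an edge with weight $2-\frac13=\frac53$. We are left with a triangle with weights $\frac53,-\frac35,s$. By (D),
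\[
\Sigma(0,s)\cong M\left(-\tfrac35,\tfrac53,-\tfrac1s\right)\cong M\left(\tfrac23,-\tfrac35,1-\tfrac1s\right).
\]

(ii) Contract the edge $ab$. The edges $ac$ and $bc$ now bound a bigon, and (P) merges them into an edge with weight $s-1$. The vertex $c$ becomes bivalent, and (S) merges the new edge with $cd$ into an edge with weight
\[
\left(\frac1{s-1}-3\right)^{-1}=\frac{s-1}{4-3s}=\frac{\sigma}{1-4\sigma}.
\]
This edge is parallel to $ad$ and $bd$, whose weights are $\frac23$ and $-\frac35$. This proves (ii). The last assertion of the theorem holds because we used only the moves above.

(iii) For $t=1$ the edges at $a$ have weights $1,-1,\frac23$. The move (Y) removes $a$ and adds edges parallel to $cd$, $bd$ and $bc$, with weights $-1$, $1$ and $-\frac32$ respectively. After two moves (P), the graph has the following edges:
\begin{itemize}
\item an edge $cd$ with weight $-\frac43$,
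\item an edge $bd$ with weight $\frac25$,
\item two parallel edges $bc$ with weights $s$ and $-\frac32$.
\end{itemize}
Take a circle through $b$ and $c$ that separates the two parallel edges from $d$. It corresponds to a Conway sphere, which lifts to a torus in $E(1)$. One side of this torus is Seifert fibered over an annulus, with one singular fiber of multiplicity $2$. By (D), the other side is the double cover of the sum of the tangles $-\frac52$ and $\frac34$. It is Seifert fibered over a disk, with singular fibers of multiplicities $2$ and $4$. Both pieces are irreducible with incompressible boundary, so the same is true of $E(1)$.

For $s=1$ the parallel edges merge into one edge with weight $-\frac12$. Then (D) gives $\Sigma(1,1)\cong M(2,-\frac52,\frac34)$. By (\ref{eqn:order}) its first homology has order $8\cdot\frac14=2$.
\end{proof}

\begin{remark}
The knot $K_{bd}$ is the singular fiber of multiplicity $3$ in (i), and it is the singular fiber of multiplicity $5$ in (ii). This is the exchange mentioned in the introduction.

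Manifolds given by a tetrahedron with one weight $\pm1$ are fillings of the minimally twisted five-chain link. Their exceptional fillings are studied in \cite{bdh,mpr}, and computations of the above kind appear there. What is new here is the choice of weights for which (i) and (ii) agree.
\end{remark}

\section{Constraints for cosmetic twists}
\label{section:constraint}

We first give a criterion for a twist to be non-nugatory.

\begin{proposition}
\label{proposition:nugatory}
Let $\varepsilon=\pm1$. Assume that the $\varepsilon$-surgery on $x$ is a nugatory twist of $K$ with winding number two. Then the exterior of $K$ in the $2\varepsilon$-surgery on $x$ is reducible.
\end{proposition}

\begin{proof}
Since the winding number is two, the twist is of type (b) and the two strands are coherently oriented. After taking the mirror image if necessary, we may assume that the nugatory crossing is positive. The twist that changes it is left-handed, so $\varepsilon=+1$.

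The link $K\cup x$ is the closure of the one-crossing positive 2-braid together with its axis $x$, with local knots tied in $K$. Without the local knots this is the torus link $T_{2,4}$, whose components are parallel $(2,1)$-curves on a Heegaard torus. So $x$ bounds a M\"obius band that is disjoint from $K$ and has boundary slope $2$. The local knots can be tied away from this band.

After the $2$-surgery on $x$, the band closes up to a projective plane in the exterior of $K$. A regular neighborhood of the projective plane is a punctured $\RP^3$. Its boundary sphere bounds a ball on neither side, since the other side contains the boundary torus.
\end{proof}

The next bound is a direct use of Tristram signatures, in the manner of \cite{ay}. We include it to show that Theorem \ref{theorem:main} is extremal.

\begin{proposition}
\label{proposition:winding}
A cosmetic twist has winding number at most two.
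\end{proposition}

\begin{proof}
We use the following theorem of Viro and Gilmer \cite{vi,gi}. Let $X$ be a closed simply connected 4-manifold. Suppose that a knot $J$ bounds a smooth disk in the punctured $X$, and that the class $\xi$ of this disk is divisible by a prime $p$. Put $\kappa=2\lfloor\frac p2\rfloor\lceil\frac p2\rceil/p^2$. Then
\[
|\kappa\,\xi\cdot\xi-\operatorname{sign}(X)-\sigma_p(J)|\leq b_2(X),
\]
where $\sigma_p$ is the Tristram signature at $\exp(2\pi i\lfloor\frac p2\rfloor/p)$, with a suitable sign convention.

Suppose that the $\frac1n$-surgery on $x$ is a cosmetic twist of $K$ with winding number $w\geq2$. Let $p$ be a prime factor of $w$. Let $J$ be the connected sum of the twisted knot with the reversed mirror image of $K$. Then $\sigma_p(J)=0$.

After reversing orientations if necessary, $J$ bounds a disk in the punctured connected sum of $|n|$ copies of $\CP^2$. Its class is $w$ times the sum of the standard generators. The inequality becomes $|\kappa w^2-1|\leq1$.

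If $p$ is odd, then $\kappa w^2\geq\frac12(p^2-1)\geq4$, which is impossible. So $p=2$ and $\kappa=\frac12$, and hence $w=2$.
\end{proof}

\section{Applications}

We now prove the three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Put $s=1$ in Theorem \ref{theorem:formula}, so that $\sigma=0$. Both $\Sigma(0,1)$ and $\Sigma(\infty,1)$ are identified with $M(\frac23,-\frac35,0)$, preserving orientations. In both identifications $K$ goes to the knot of the third edge, which is a regular fiber.

This Seifert manifold has two singular fibers, of multiplicities $3$ and $5$, and by (\ref{eqn:order}) it is a homology sphere. So it is $S^3$, and a regular fiber is $T_{3,5}$ or its mirror image. Reversing all orientations if necessary, we obtain
\begin{equation}
\label{eqn:same}
(\Sigma(0,1),K)\cong(S^3,T_{3,5})\cong(\Sigma(\infty,1),K).
\end{equation}

Regard $K\cup x$ as a link in $\Sigma(0,1)=S^3$. The manifold $\Sigma(\infty,1)\cong S^3$ is obtained by surgery on $x$, along a slope at distance one from the meridian. By \cite{gl}, $x$ is the unknot and the slope is $\varepsilon$ for some $\varepsilon=\pm1$. By (\ref{eqn:same}), this full twist is cosmetic. Since $T_{3,5}$ is invertible, the twist also preserves its oriented type.

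\smallskip
\emph{The winding number.} We compare the longitudes of $K$ before and after the twist, using $\frac1\sigma$ as the slope coordinate. By (\ref{eqn:order}), the manifold $M(\frac23,-\frac35,\gamma)$ has infinite homology exactly for $\gamma=-\frac1{15}$. By Theorem \ref{theorem:formula} (i), the longitude before the twist is $\frac1\sigma=-15$. By (ii), the longitude after the twist satisfies $\frac1\sigma-4=-15$, so it is $\frac1\sigma=-11$. These two slopes have distance $4$. A full twist of winding number $w$ changes the longitude by $w^2$ meridians. Therefore $w=2$.

\smallskip
\emph{The twist is not nugatory.} Exactly two slopes of $x$ have distance one from both $t=0$ and $t=\infty$, namely $t=1$ and $t=-1$. In the standard coordinates of the unknot $x$, these two slopes are $0$ and $2\varepsilon$ in some order. Since $H_1(\Sigma(1,1);\Z)$ has order two, $t=1$ is the slope $2\varepsilon$. Hence $E(1)$ is the exterior of $K$ in the $2\varepsilon$-surgery on $x$. It is irreducible by Theorem \ref{theorem:formula} (iii). By Proposition \ref{proposition:nugatory}, the twist is not nugatory.

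\smallskip
\emph{The wrapping number.} The wrapping number is even and at least two. If it were two, the twist would be a crossing change that preserves the fibered knot $T_{3,5}$. By \cite{ka} this crossing would be nugatory, so the twist would be of type (b). We have just excluded this. So the wrapping number is at least four.

\smallskip
\emph{Connected sums.} Tie $J$ into $K$ in a small ball that misses a disk bounded by $x$. The same twist then takes $T_{3,5}\#J$ to $T_{3,5}\#J$, and its winding number is still two.

The exterior of the new knot in the $2\varepsilon$-surgery on $x$ is the union of $E(1)$ and the exterior of $J$ along a meridional annulus. Both pieces are irreducible, and the annulus is incompressible in both. So the union is irreducible, and Proposition \ref{proposition:nugatory} applies again.
\end{proof}

For Theorem \ref{theorem:link} we need Adams' theorem on augmented alternating links \cite{ad}, which we recall. Take a connected, reduced, prime alternating diagram that is not the standard diagram of a $(2,q)$-torus link. Add circles that bound disjoint disks perpendicular to the projection sphere, each disk meeting the link twice. Assume that each circle passes through two non-adjacent regions of the diagram, and that no two circles pass through the same pair of regions. Then the resulting link is hyperbolic.

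\begin{proof}[Proof of Theorem \ref{theorem:link}]
Let $S^3$ be the unit sphere in $\R^4$, with coordinates $z_1,\dots,z_4$. Let $\iota$ be the antipodal map, so that $\RP^3=S^3/\iota$. Let $g$ be the rotation by $\frac\pi2$ in the $(z_1,z_2)$-plane. The maps $g$ and $\iota$ commute, and both preserve the orientation of $S^3$ and the sphere $S=\{z_4=0\}$.

\smallskip
\emph{The construction.} On $S$, draw the two great circles $\{z_1=0\}$ and $\{z_2=0\}$ and the two latitudes $\{z_3=\pm\frac12\}$. Their union is a 4-valent graph with ten vertices. Two of the vertices are the poles $z_3=\pm1$. The group $\langle g,\iota\rangle\cong\Z/4\times\Z/2$ permutes the other eight freely and transitively.

At one of these eight vertices, choose a crossing and a small circle that surrounds two strands next to it. Transport both by $\langle g,\iota\rangle$, and let $\widetilde C$ be the union of the eight circles. At the north pole, also choose a crossing and such a circle. Transport them to the south pole by $\iota$, and let $\widetilde x$ be the union of these two circles.

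We obtain an $\iota$-invariant link $\widetilde L_0$. Let $\widetilde L_k$ be the result of adding $k$ right-handed full twists at each circle of $\widetilde C$. We denote the images of $\widetilde L_k,\widetilde C,\widetilde x$ in $\RP^3$ by $L_k,C,x$. The link $L_k$ has three components, and $x$ is a single circle.

Away from the poles, $\widetilde L_k$ is invariant under $g$. At a pole, $g$ interchanges the two great circles and preserves the height $z_4$, so it changes the crossing. The two poles have the same image in $\RP^3$. Therefore $g(L_k)$ is obtained from $L_k$ by a single crossing change, with crossing circle $x$. It takes place between the two components that come from the great circles.

Since $g$ is isotopic to the identity through rotations that commute with $\iota$, the link $g(L_k)$ is isotopic to $L_k$ in $\RP^3$.

\smallskip
\emph{Hyperbolicity.} The ten-vertex graph has twelve regions, one for each of four quadrants and each of three zones. The map $\iota$ shifts the quadrants by two and exchanges the two polar zones. So it preserves a checkerboard coloring. Since it also preserves the orientation of $S^3$, the crossings at the two poles have the same sign with respect to this coloring.

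Each of the other eight crossings can be changed by a full twist along its circle in $\widetilde C$. This does not affect the exterior of $\widetilde L_0\cup\widetilde C$ or that of $\widetilde L_0\cup\widetilde C\cup\widetilde x$. So, in studying these exteriors, we may assume that the diagram is alternating.

The diagram is connected, reduced and prime, and it has no bigons. Each added circle passes through two regions that are opposite at a vertex. Two such regions meet only at that vertex, so they are not adjacent, and different circles use different pairs. By Adams' theorem, both exteriors are hyperbolic.

Their quotients by the free involution $\iota$ are the exteriors of $L_0\cup C$ and $L_0\cup C\cup x$ in $\RP^3$. These quotients are irreducible, atoroidal and not Seifert fibered, so they are hyperbolic by Thurston's theorem for Haken manifolds.

The exteriors of $L_k$ and $L_k\cup x$ are obtained from them by $(-\frac1k)$-filling on the four components of $C$. By the hyperbolic Dehn surgery theorem \cite{th}, both are hyperbolic for large $k$. The volumes of the links $L_k$ are smaller than that of $L_0\cup C$ and converge to it, so infinitely many of the $L_k$ are distinct. Finally, $x$ bounds no disk in the complement of $L_k$, because $L_k\cup x$ is hyperbolic.
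\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:orbifold}]
Fix $L$ and $x$ as in Theorem \ref{theorem:link}. Let $O_m$ be the orbifold with underlying space $\RP^3$ and cone angle $\frac{2\pi}m$ along $L$. By the orbifold form of the hyperbolic Dehn surgery theorem \cite{dm,th}, both $O_m$ and $O_m\setminus x$ are hyperbolic for large $m$. The only cusp of $O_m\setminus x$ is the torus around $x$. Different values of $m$ give different orbifolds.

Let $\mu$ be the meridian of $x$, and let $\lambda$ be the longitude given by the crossing disk. The crossing change is the surgery on $x$ along $\mu+\varepsilon\lambda$ for some $\varepsilon=\pm1$. By Theorem \ref{theorem:link}, this surgery on $O_m$ gives an orbifold that is orientation-preservingly homeomorphic to $O_m$. Let $x'\subset O_m$ be the image of the core of the surgery. Then $O_m\setminus x'\cong O_m\setminus x$.

Suppose that $x$ and $x'$ are equivalent. Then there is an orientation-preserving self-homeomorphism $h$ of the exterior of $x$ in $O_m$ that sends the slope $\mu$ to the slope $\mu+\varepsilon\lambda$. The slope $\lambda$ is the only one that is rationally null-homologous in the underlying manifold of the exterior, so $h$ preserves it. Hence $h$ acts on the first homology of the boundary torus by
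\[
\pm\begin{pmatrix}1&0\\ \varepsilon&1\end{pmatrix},
\]
which has infinite order. By Mostow-Prasad rigidity, however, $h$ acts on this group in the same way as an isometry of $O_m\setminus x$, and every such isometry has finite order. This is a contradiction.
\end{proof}

\begin{remark}
\label{remark:limits}
In all our examples the surgery changes the framing of the twisted knot or link. In Theorem \ref{theorem:main} the framing changes by $4$. In Theorem \ref{theorem:link} it changes by $1$ on each of two components. Such a change is invisible for an unframed link and for the singular set of an orbifold, and this is why the examples exist.

To obtain a closed manifold we would have to fill in the link. Filling along the meridians makes $x$ an unknot, while every other filling slope is moved by the change of framing. So the examples do not give a counterexample to Conjecture \ref{conj:complement}. Nor do they give one to Conjecture \ref{conj:crossing}, which concerns two strands of a knot in $S^3$.

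We also do not know whether a knot in $S^3$ can have a non-nugatory cosmetic twist of winding number zero or one, or whether a hyperbolic knot can have one at all.
\end{remark}

\end{document}
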